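\documentclass[12pt,letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{mathtools,amssymb,amsthm,enumerate}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem*{techThm}{Theorem \ref{main}, technical version}
\theoremstyle{remark}
\newtheorem{defn}{Definition}[section]

\begin{document}

\title{A short proof of the discretized Severi theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Severi showed in 1901 that an irreducible hypersurface in $\mathbb{P}^4(\CC)$ with a three-parameter family of lines is a quadric or is swept out by planes. In 2018, Zahl proved a discretized analogue, which describes the unit line segments lying within distance $\delta$ of a low-degree hypersurface in $\RR^4$. We give a short proof of Zahl's theorem. An approximate identity between semi-algebraic functions can be differentiated outside a small set, and this lets us show by a classical computation that the osculating quadric is nearly constant where it is needed. The proof removes the logarithmic losses from the theorem. It also places all the lines of the quadric class, rather than a fraction of them, near a bounded number of quadrics.
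\end{abstract}

\section{Introduction}
The following theorem of Severi \cite{S} describes the hypersurfaces in four-dimensional space that contain a large family of lines.

\begin{thm}[Severi]\label{severi}
An irreducible hypersurface in $\mathbb{P}^4(\CC)$ whose lines form a family of dimension at least three is a hyperplane, a quadric, or the union of a one-parameter family of planes.
\end{thm}

For B.~Segre's extension to higher dimensions, see \cite{R}.

The Kakeya and restriction problems in $\RR^4$ call for a version of Theorem \ref{severi} that tolerates errors. The lines need only stay within distance $\delta$ of the hypersurface for a unit length, and the conclusion must be uniform over all hypersurfaces of a given degree. Several of Severi's alternatives may then occur together, because an irreducible hypersurface can be very close to a reducible one. Zahl \cite{Z} proved such a version, in which the lines are sorted into four classes. We give a short proof of a slightly stronger statement.

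\begin{defn}
We write $N_r(A)$ for the set of points at distance at most $r$ from $A$, and $\cE_r(A)$ for the least number of balls of radius $r$ that cover $A$. A rectangular prism \emph{covers} a line if it contains a segment of that line of length two.

We identify an affine subspace with the pair consisting of its closest point to the origin and the orthogonal projection onto its space of directions, and we use the Euclidean distance between these pairs. All our subspaces pass within a bounded distance of the origin, so the other usual metrics are comparable to this one.
\end{defn}

\begin{thm}\label{main}
Let $P\in\RR[x_1,\ldots,x_4]$ be a non-zero polynomial of degree $D$, and put $Z=Z(P)\cap B(0,1)$. Suppose that $0<\delta<u<s<1$ and $\delta<\kappa<1$. Then the set $\Sigma$ of lines $\ell$ with $|\ell\cap N_\delta(Z)|\geq1$ is a union $\Sigma_1\cup\Sigma_2\cup\Sigma_3\cup\Sigma_4$ with the following properties.
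\begin{itemize}
\item The lines of $\Sigma_1$ are covered by $O_D(s^{-2})$ prisms of dimensions $2\times s\times s\times s$.
\item The lines of $\Sigma_2$ are covered by $O_D(s^{-3}u^{-1})$ prisms of dimensions $2\times2\times u\times u$.
\item The lines of $\Sigma_3$ are covered by $O_D(1)$ prisms of dimensions $2\times2\times2\times\kappa$.
\item There are $O_D(1)$ quadric hypersurfaces such that each line of $\Sigma_4$ is at distance $O_D\big((us\kappa)^{-C}\delta\big)$ from a line contained in one of them. Here $C$ is an absolute constant.
\end{itemize}
\end{thm}

Theorem 1.2 of \cite{Z} allows extra factors $|\log\delta|^{O(1)}$ throughout, and has $s^{-O(1)}$ in place of $s^{-3}$. Its last conclusion asks for one quadric that serves a subset $\Sigma_4'\subset\Sigma_4$ with $\cE_\delta(\Sigma_4')\gtrsim_D(us\kappa/|\log\delta|)^{O(1)}\cE_\delta(\Sigma_4)$. Since covering numbers are subadditive, one of our quadrics serves a subset with $\cE_\delta(\Sigma_4')\gtrsim_D\cE_\delta(\Sigma_4)$. Thus Theorem \ref{main} implies Zahl's theorem. It also implies his technical version for subsets of $\Sigma$, since we may intersect the four classes with the subset before choosing the quadric.

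\subsection{Earlier work}
Zahl used his theorem to show that the lines of $\Sigma$ point in $O_{D,\varepsilon}(\delta^{-2-\varepsilon})$ $\delta$-separated directions. Together with \cite{GZ}, this improved Wolff's Kakeya estimate in $\RR^4$. Katz and Rogers \cite{KR} extended the bound on directions to all dimensions, and Binyamini and Salant \cite{BS} recently simplified their proof and removed the $\varepsilon$. These two papers do not classify the lines, and we know of no proof of the classification other than the one in \cite{Z}.

We keep several ideas from \cite{Z}: the division into flat, narrow and broad cases, the use of short paths in the flat case, and the counting of lines and planes by their incidences with a three-dimensional set. We replace the three longest steps of that paper.
\begin{itemize}
\item In \cite[\S3]{Z}, $P$ is normalized by a dyadic decomposition and a Remez inequality. We instead cover $Z$ by Lipschitz graphs, which is a standard consequence of a theorem of Kurdyka \cite{K}. A related covering appears in \cite[\S3.1]{Z2}.
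\item In \cite[\S6.2]{Z}, repeated refinements and a configuration of skew tubes are used to show that a field of planes is nearly constant along lines. We replace this by one application of Lemma \ref{derivative} on a planar sector.
\item In \cite[\S7]{Z}, the quadric is built from a hairbrush argument and interpolation through fourteen points. We write it down explicitly and differentiate it.
\end{itemize}

The exact form of the last computation is classical. The Maschke--Pick--Berwald theorem says that a non-degenerate hypersurface with vanishing cubic form is a quadric \cite[Theorem II.4.5]{NS}. A proof in coordinates, with identities like those in Section \ref{broadSec}, appears in \cite[Appendix B]{ST}. The projective version goes back to Fubini, and its relevance to lines on hypersurfaces is well known; see \cite{LR}. Lemma \ref{derivative} is the elementary observation that underlies Yomdin--Gromov parametrizations; compare \cite{PW}. Our contribution is to combine these ideas into a proof of Theorem \ref{main}. We cite only the general facts about semi-algebraic sets listed in Section \ref{primerSec}. In particular, we do not use Theorem \ref{severi} or any result of \cite{Z}.

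\subsection{Proof sketch}
We may assume that $Z$ is the graph of a Lipschitz function $f$ on $\RR^3$. A line of $\Sigma$ then gives a segment, in some direction $v$, along which $f$ is almost affine. At most points of the segment, the Hessian $H$ and the third derivative $T$ of $f$ satisfy
\[
H(v,v)=O(\delta),\qquad T(v,v,v)=O(\delta).
\]

Where $H$ is small, the tangent hyperplane is nearly constant. This gives $\Sigma_3$. Where only boundedly many directions occur through each point, there is at most a two-parameter family of lines. This gives $\Sigma_1$.

Suppose then that $H$ is not small and that many directions occur. If $H$ is nearly degenerate, the directions lie near two planes, and the segments fill a sector of one of them. The form $H$ nearly vanishes on this plane at most points of the sector. Each point admits essentially two such planes, so there is at most a one-parameter family of them. This gives $\Sigma_2$.

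If $H$ is non-degenerate, then seven directions force $T$ to be almost divisible by $H$. Differentiating this relation twice shows that the osculating quadric is nearly constant. This gives $\Sigma_4$. Each differentiation costs an exceptional set of volume $O(s)$, and the lines that stay in the exceptional set can be added to $\Sigma_1$.

\section{Background on semi-algebraic sets}\label{primerSec}
From now on, implicit constants may depend on $D$, but exponents written as $O(1)$ are absolute. A set is \emph{bounded} if it lies in $B(0,O(1))$. A set is \emph{tame} if it is a boolean combination of $O(1)$ polynomial inequalities of degree $O(1)$ in $O(1)$ variables, and a function is tame if its graph is. The coefficients are unrestricted, so parameters such as $\delta$ and $s$ may appear freely in the definition of a tame set.

We use the following basic facts; see \cite{BCR,vdD}.
\begin{enumerate}[(a)]
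\item A set defined from tame sets by a first-order formula of length $O(1)$ is tame. This includes boundaries, neighborhoods and derivatives. A tame family of non-empty sets has a tame choice function.
\item A tame set has $O(1)$ connected components. In particular, a tame subset of a line with measure $\gtrsim1$ contains a segment of length $\gtrsim1$.
\item The boundary of a tame set $A\subset\RR^n$ has dimension less than $n$. A tame function on $A$ has a graph of dimension at most $n$, and it is $C^5$ on an open tame subset of $A$ of full measure.
\end{enumerate}
We also need two standard metric results.

\begin{lem}[\cite{W}; see also \cite{YC}]\label{wongkew}
If $A$ is a bounded tame set of dimension at most $e$, then $\cE_r(N_r(A))\lesssim r^{-e}$ for $0<r\leq1$.
\end{lem}

\begin{lem}[\cite{K,KP}]\label{kurdyka}
There is a constant $K=K(n)$ with the following property. Every tame set in $\RR^n$ is a union of $O(1)$ tame pieces, such that any two points $p,q$ of a piece are joined within it by a piecewise $C^1$ path of length at most $K|p-q|$.
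\end{lem}

The uniformity in Lemma \ref{kurdyka} comes from the version with parameters in \cite{KP}. Integrating along the paths gives the next statement.

\begin{cor}\label{constant}
Let $A$ be bounded and tame. Suppose that a map $F$ is $C^1$ near $A$ and that $|\nabla F|\leq\eta$ on $A$. Then $F(A)$ is covered by $O(1)$ balls of radius $O(\eta)$ with centers in $F(A)$.
\end{cor}

\begin{cor}\label{covering}
Let $0<r\leq1$.
\begin{enumerate}[(i)]
\item If $X\subset\RR^3$ is bounded and tame and $|X|\lesssim r$, then $\cE_r(X)\lesssim r^{-2}$.
\item If $\Phi\subset\RR^3\times\RR^n$ is bounded and tame, and its fiber over each point of $\RR^3$ is covered by $O(1)$ balls of radius $O(r)$, then $\cE_r(\Phi)\lesssim r^{-3}$.
\end{enumerate}
\end{cor}
\begin{proof}
For (i), take a grid of cubes of side $r$. A cube that meets $X$ either lies in $X$ or meets $\partial X$. There are $O(r^{-2})$ cubes of the first kind by the volume bound, and $O(r^{-2})$ of the second kind by Lemma \ref{wongkew}. For (ii), choose the centers of the balls as bounded tame functions of the base point. Then $\Phi$ lies within $O(r)$ of a tame set of dimension at most three.
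\end{proof}

The next lemma allows us to differentiate approximate identities.

\begin{lem}\label{derivative}
Let $A\subset\RR^n$ be bounded and tame, let $g\colon A\to\RR$ be tame, and let $\eta,r>0$. Suppose that $|g|\leq\eta$. Then there is an open tame set $A'\subset A$ with $|A\setminus A'|\lesssim r$, on which $g$ is $C^5$ and
\[
|\nabla^jg|\lesssim\eta r^{-j},\qquad 0\leq j\leq5.
\]
\end{lem}
\begin{proof}
By (c), we may assume that $A$ is open and $g$ is $C^5$. The set $\{|\partial_ig|\geq\eta/r\}$ meets each line parallel to the $i$-th axis in $O(1)$ intervals. On each of them $g$ is monotone and varies by at most $2\eta$, so the interval has length at most $2r$. By Fubini's theorem, the set has measure $O(r)$. Remove it for each $i$, and repeat the argument with $\partial_ig$ and $\eta/r$ in place of $g$ and $\eta$. After five rounds we obtain $A'$.
\end{proof}

\section{Replacing $Z$ by a Lipschitz graph}\label{graphSec}
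This section turns the lines of $\Sigma$ into segments in $\RR^3$ along which a Lipschitz function is almost affine.

\begin{lem}\label{graphs}
The set $Z$ is a union of $O(1)$ tame pieces, each of which lies, after a rotation, in the graph of a tame $1$-Lipschitz function $f\colon\RR^3\to\RR$.
\end{lem}
\begin{proof}
If $P$ vanishes to order exactly $k\geq1$ at $z$, then some partial derivative $R$ of $P$ of order $k-1$ has $R(z)=0$ and $\nabla R(z)\neq0$. Hence $Z$ is a union of $O(1)$ tame sets, on each of which some polynomial $R$ vanishes, $\nabla R\neq0$, and $\nabla R/|\nabla R|$ is within $1/(2K)$ of a fixed unit vector. Apply Lemma \ref{kurdyka} to these sets.

Consider one piece, and rotate so that its unit vector is $e_4$. A unit-speed path $\gamma$ in the piece is orthogonal to $\nabla R$, so $|\gamma'\cdot e_4|\leq1/(2K)$. Therefore $|p_4-q_4|\leq|p-q|/2$ for all $p,q$ in the piece. It follows that the piece is the graph of a $1$-Lipschitz function $f$ on a tame set $A\subset\RR^3$. Extend it by $f(x)=\inf_{a\in A}(f(a)+|x-a|)$.
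\end{proof}

Until the end of Section \ref{broadSec}, we put $\rho=us\kappa$ and assume that
\begin{equation}\label{standing}
0<u<s\leq c_0,\qquad 0<\kappa<1,\qquad 0<\delta\leq\rho^{C_1}.
\end{equation}
We write $a\lessapprox b$ for $a\lesssim\rho^{-O(1)}b$. The small constant $c_0=c_0(D)$ and the large absolute constant $C_1$ are chosen last, and no implicit constant or exponent depends on them. Thus, in the finitely many comparisons below, $s$ is much smaller than any quantity that is $\gtrsim1$, and any quantity that is $\lessapprox\delta$ is much smaller than any quantity that is $\gtrapprox1$.

By (b), each line of $\Sigma$ contains a segment of length $\gtrsim1$ in the $\delta$-neighborhood of one of the pieces from Lemma \ref{graphs}. Fix a non-empty piece and its function $f$, and let $\Sigma(f)$ be the corresponding set of lines. Since $|f|\lesssim1$ on $B(0,3)$, Lemma \ref{derivative} gives an open tame set $U\subset B(0,3)\subset\RR^3$ on which $f$ is $C^5$, with
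\begin{equation}\label{U}
|B(0,3)\setminus U|\lesssim s,\qquad |\nabla^jf|\lessapprox1\ \text{ on $U$ for }j\leq5.
\end{equation}
We also have $|\nabla f|\leq1$ on $U$.

\begin{defn}
For $x\in U$, put
\[
L_x(y)=f(x)+\nabla f(x)\cdot(y-x),\qquad H_x=\nabla^2f(x),\qquad T_x=\nabla^3f(x).
\]
For a linear subspace $\pi\subset\RR^3$, let $\Pi(x,\pi)\subset\RR^4$ be the graph of $L_x$ over $x+\pi$. We abbreviate $\Pi(x,\RR v)$ to $\ell(x,v)$. Let $V(x)$ be the set of $v\in S^2$ such that
\[
|H_x(v,v)|\leq C_0\delta,\qquad |T_x(v,v,v)|\leq C_0\delta,\qquad \max_{0\leq t\leq s}|(f-L_x)(x+tv)|\leq C_0\delta.
\]
Here $C_0=O(1)$ is large enough for the following proposition.
\end{defn}

\begin{prop}\label{segments}
For each $\ell\in\Sigma(f)$ there are a vector $v_\ell\in S^2$ and a parallel segment $I_\ell\subset B(0,2)\subset\RR^3$ of length $\gtrsim1$ with the following properties.
\begin{enumerate}[(i)]
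\item For each $x\in I_\ell$, the line $\ell$ passes within $2\delta$ of $(x,f(x))$.
\item For each $x\in I_\ell\cap U$, we have $v_\ell\in V(x)$ and $\dist(\ell,\ell(x,v_\ell))\lesssim\delta$.
\end{enumerate}
\end{prop}
\begin{proof}
On a segment of $\ell\cap B(0,2)$ of length $\gtrsim1$ we have $|x_4-f(x)|\leq2\delta$. Since $f$ is $1$-Lipschitz, the projection of this segment to $\RR^3$ also has length $\gtrsim1$. Parametrize $\ell$ as $(a+tv,\,b+tm)$ with $|v|=1$, and put
\[
g(t)=f(a+tv)-b-tm.
\]
Then $|g|\leq2\delta$ on an interval of length $\gtrsim1$. Lemma \ref{derivative}, with $r$ a small constant, gives a subinterval of length $\gtrsim1$ on which $g$ is $C^3$ and $|g^{(j)}|\lesssim\delta$ for $j\leq3$. Let $v_\ell=v$, and let $I_\ell$ correspond to the first half of this subinterval. Then (i) holds.

If $x=a+tv\in I_\ell\cap U$, then $H_x(v,v)=g''(t)$ and $T_x(v,v,v)=g'''(t)$. For $0\leq\tau\leq s$,
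\[
(f-L_x)(x+\tau v)=g(t+\tau)-g(t)-\tau g'(t)=O(\delta).
\]
Finally, the heights of $\ell(x,v)$ and $\ell$ above $x+\tau v$ differ by $g(t)+\tau g'(t)$ for every $\tau$. This proves (ii).
\end{proof}

\section{Flat points and curved points}
A point $x\in U$ is \emph{flat} if the operator norm $\|H_x\|$ is at most $\kappa$, and \emph{curved} otherwise. The flat points will account for $\Sigma_3$.

\begin{prop}\label{flat}
There are $O(1)$ hyperplanes such that, for each flat point $x$, the tangent hyperplane $\Pi(x,\RR^3)$ is within $O(\kappa)$ of one of them.
\end{prop}
\begin{proof}
The coefficients of $L_x$ are $\nabla f(x)$ and $f(x)-x\cdot\nabla f(x)$. Their derivatives are $H_x$ and $-H_xx$, which are $O(\kappa)$ at flat points. Apply Corollary \ref{constant}.
\end{proof}

At curved points we will use the following piece of linear algebra.

\begin{lem}\label{twoPlanes}
Let $x$ be curved, and let $0<t<1$.
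\begin{enumerate}[(i)]
\item If $H_x$ has an eigenvalue of magnitude at most $\kappa t^2$, then the vectors $\xi\in S^2$ with $|H_x(\xi,\xi)|\leq\kappa t^2$ lie within distance $2t$ of a union of two great circles.
\item The two-dimensional subspaces $\pi$ with $\|H_x|_\pi\|\leq\kappa t^2$ are covered by two balls of radius $O(t)$.
\end{enumerate}
\end{lem}
\begin{proof}
For (i), use orthonormal coordinates in which $H_x$ is diagonal, with entries $|a_1|\geq|a_2|\geq|a_3|$. Then $|a_1|>\kappa$ and $|a_3|\leq\kappa t^2$, so $|\xi_1^2-a\xi_2^2|\leq2t^2$ with $a=-a_2/a_1$. If $a\leq0$, then $|\xi_1|\leq\sqrt2\,t$. If $a>0$, then $|\xi_1\pm\sqrt a\,\xi_2|\leq\sqrt2\,t$ for one choice of sign. Thus $\xi$ is within $\sqrt2\,t$ of one of two fixed planes, and hence within $2t$ of its great circle.

For (ii), suppose that such a $\pi$ exists. By the min-max principle, the middle eigenvalue of $H_x$ has magnitude at most $\kappa t^2$, so (i) applies. Take three unit vectors in $\pi$ at mutual angles $2\pi/3$. Two of them are within $2t$ of the same great circle, so $\pi$ is within $O(t)$ of the plane of that circle.
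\end{proof}

\section{Narrow families of lines}
This section contains two counting arguments. They will bound $\Sigma_1$ and $\Sigma_2$.

\subsection{Few directions through each point}
\begin{prop}\label{narrow}
Let $X\subset\RR^3$ be bounded and tame, with $|X|\lesssim s$. Let $\Phi\subset U\times S^2$ be tame, and suppose that each of its fibers over $U$ is covered by $O(1)$ balls of radius $s$. Let $\Sigma_1$ be the set of $\ell\in\Sigma(f)$ such that $(x,v_\ell)\in\Phi$ for all $x\in I_\ell\setminus X$. Then $\cE_s(\Sigma_1)\lesssim s^{-2}$.
\end{prop}
\begin{proof}
Put
\[
Y=(X\times X)\cup\{(x,x+tv)\colon(x,v)\in\Phi,\ |t|\leq4\}.
\]
By Corollary \ref{covering}, $\cE_s(Y)\lesssim s^{-2}s^{-2}+s^{-3}s^{-1}\lesssim s^{-4}$.

Let $\ell\in\Sigma_1$. By (b), $I_\ell$ has a subsegment $I$ of length $\gtrsim1$ that is either contained in $X$ or disjoint from it. In both cases $I\times I\subset Y$. So $\ell$ gives $\gtrsim s^{-2}$ pairs $(x,y)\in Y$ that are $s$-separated and have $|x-y|\gtrsim1$.

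If pairs coming from two lines are within $s$ of each other, then by Proposition \ref{segments}(i) both lines pass within $O(s)$ of $(x,f(x))$ and of $(y,f(y))$. The lines are then at distance $O(s)$. Hence, for a large constant $C$, any $N$ lines of $\Sigma_1$ that are $Cs$-separated satisfy $Ns^{-2}\lesssim\cE_s(Y)\lesssim s^{-4}$.
\end{proof}

\subsection{A sector of directions}
\begin{defn}
Put $w=\rho^7$. Let $x\in U$, and let $\pi\subset\RR^3$ be a two-dimensional subspace. The pair $(x,\pi)$ is \emph{rich} if $B(x,s)$ consists of curved points and $\pi\cap N_{2w}(V(x))$ contains an arc of $\pi\cap S^2$ of length $s$.
\end{defn}

\begin{prop}\label{planes}
The set $\mathcal P=\{\Pi(x,\pi)\colon(x,\pi)\text{ is rich}\}$ satisfies $\cE_u(\mathcal P)\lesssim s^{-3}u^{-1}$.
\end{prop}
\begin{proof}
Consider the bounded tame set
\[
\Psi=\{(y,\Pi(y,\pi))\colon y\text{ is curved},\ \dim\pi=2,\ \|H_y|_\pi\|\leq\kappa u^2\}.
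\]
The map $\pi\mapsto\Pi(y,\pi)$ is $O(1)$-Lipschitz. So Lemma \ref{twoPlanes}(ii) and Corollary \ref{covering}(ii) give $\cE_u(\Psi)\lesssim u^{-3}$.

Let $(x,\pi)$ be rich, with arc $J$. The sector $\Delta=\{x+tv\colon0<t<s,\ v\in J\}$ has area $s^3/2$ and consists of curved points. Each of its points is within $2w$ of a point $x+tv'$ with $v'\in V(x)$ and $0<t<s$. Since $f-L_x$ is $2$-Lipschitz, its restriction $g$ to $\Delta$ satisfies $|g|\lesssim w$.

Apply Lemma \ref{derivative} to $g$ in the plane $x+\pi$, with $r$ a small constant times $s^3$. On a subset $\Delta'\subset\Delta$ of area at least $s^3/4$, we obtain
\[
|g|+|\nabla g|+|\nabla^2g|\lesssim ws^{-6}\leq s\kappa u^2.
\]
Let $y\in\Delta'$. Since $\nabla^2g(y)=H_y|_\pi$ and $s$ is small, we have $(y,\Pi(y,\pi))\in\Psi$. Moreover, the restriction of $L_y-L_x$ to $x+\pi$ is the first-order Taylor polynomial of $g$ at $y$. Hence $\Pi(y,\pi)$ is within $O(u)$ of $\Pi(x,\pi)$.

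Thus each plane of $\mathcal P$ gives $\gtrsim s^3u^{-2}$ points of $\Psi$ that are $u$-separated and whose second coordinates are within $O(u)$ of that plane. For a large constant $C$, any $N$ planes of $\mathcal P$ that are $Cu$-separated therefore satisfy $Ns^3u^{-2}\lesssim u^{-3}$.
\end{proof}

\section{Broad points}\label{broadSec}
We now construct the quadrics that account for $\Sigma_4$.

\begin{defn}
A point $x\in U$ is \emph{non-degenerate} if every eigenvalue of $H_x$ has magnitude greater than $\kappa w^2$. It is \emph{broad} if, in addition, $V(x)$ contains seven vectors that span lines with pairwise angles at least $s$.
\end{defn}

In this section, $a\approx b$ means $|a-b|\lessapprox\delta$; for polynomials this refers to the coefficients. Subscripts on $f,\phi,\mu$ denote partial derivatives, $(f^{ij})$ is the inverse of $H=(f_{ij})$, and repeated indices are summed from $1$ to $3$.

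On the open set of non-degenerate points, define the tame functions
\[
\phi=|\det H|^{-1/5},\qquad \mu=\tfrac13f^{jk}\phi_{jk},
\]
\[
E_{ijk}=\phi f_{ijk}+\phi_if_{jk}+\phi_jf_{ik}+\phi_kf_{ij},\qquad G_{ij}=\phi_{ij}-\mu f_{ij}.
\]
Since $f$ is $C^5$, the function $\phi$ is $C^3$, $E$ is $C^2$, and $\mu$ and $G$ are $C^1$. By \eqref{U} and non-degeneracy, the functions $f^{ij}$ and $\phi$, together with their derivatives up to order three, have magnitude $\lessapprox1$. So does $\mu$.

\subsection{The cubic form}
\begin{lem}\label{cubic}
At every broad point, $E_{ijk}\approx0$.
\end{lem}
\begin{proof}
We have $\|H\|,\|H^{-1}\|\lessapprox1$, and $H(v,v)\approx0$ for some unit vector $v$. So $H$ is indefinite, and a linear change of variables takes it to $\pm(\xi_1^2+\xi_2^2-\xi_3^2)$. This change and its inverse have norm $\lessapprox1$.

In the new coordinates, the seven vectors satisfy $\xi_1^2+\xi_2^2\approx\xi_3^2$, and hence $|\xi_3|\gtrapprox1$. After division by $\xi_3$ they become $\approx(\cos\theta_m,\sin\theta_m,1)$, $m=1,\ldots,7$, where the points $e^{i\theta_m}$ are at mutual distances $\gtrapprox1$. The restriction of $T(\xi,\xi,\xi)$ to the circle $\xi=(\cos\theta,\sin\theta,1)$ is a trigonometric polynomial $p$ of degree at most three, and $p(\theta_m)\approx0$ for each $m$. Since $e^{3i\theta}p(\theta)$ is a polynomial of degree at most six in $e^{i\theta}$, Lagrange interpolation gives $p\approx0$.

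Restriction to this circle is a fixed linear map from the ten-dimensional space of cubic forms onto the seven-dimensional space of such trigonometric polynomials. Its kernel has dimension three, so it consists of the products of $H(\xi,\xi)$ with linear forms. Hence $T(\xi,\xi,\xi)\approx3(\lambda\cdot\xi)H(\xi,\xi)$ for some vector $\lambda$. Returning to the original coordinates and polarizing, we get
\[
f_{ijk}\approx\lambda_if_{jk}+\lambda_jf_{ik}+\lambda_kf_{ij}.
\]
Contracting with $f^{jk}$ gives $5\lambda_i\approx f^{jk}f_{ijk}=\partial_i\log|\det H|=-5\phi_i/\phi$. Multiply the displayed relation by $\phi$ and substitute $\phi\lambda_i\approx-\phi_i$.
\end{proof}

\subsection{The osculating quadric}
For non-degenerate $x$, define a polynomial in the variables $(y,y_4)\in\RR^3\times\RR$ by
\begin{equation}\label{Q}
Q_x=2(\phi+\phi_i\xi_i)h+\mu h^2-\phi f_{ij}\xi_i\xi_j,\qquad\text{where }\xi=y-x,\quad h=y_4-L_x(y).
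\end{equation}
Here $\phi$, $\phi_i$, $\mu$ and $f_{ij}$ are evaluated at $x$.

\begin{lem}\label{osculating}
There is a bounded tame set $X_0$ with $|X_0|\lesssim s$ such that, at every broad point $x\notin X_0$, we have $\partial Q_x/\partial x_k\approx0$ for $k=1,2,3$.
\end{lem}
\begin{proof}
By Lemma \ref{cubic}, we may apply Lemma \ref{derivative} to each $E_{ijk}$ on the set of broad points, with $r=s$ and $\eta\lessapprox\delta$. Let $X_0$ be the union of the discarded sets. At broad points outside $X_0$, the first and second derivatives of $E$ are $\approx0$.

In the following difference, all terms containing third or fourth derivatives of $f$ cancel:
\[
\partial_lE_{ijk}-\partial_kE_{ijl}=\phi_{il}f_{jk}+\phi_{jl}f_{ik}-\phi_{ik}f_{jl}-\phi_{jk}f_{il}.
\]
Contracting with $f^{jk}$ gives the identity
\[
f^{jk}(\partial_lE_{ijk}-\partial_kE_{ijl})=3\phi_{il}+\phi_{il}-\phi_{il}-3\mu f_{il}=3G_{il}.
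\]
Hence $G\approx0$, and $\nabla G\approx0$ by the product rule. In the same way,
\[
f^{il}(\partial_kG_{il}-\partial_lG_{ik})=f^{il}(\mu_lf_{ik}-\mu_kf_{il})=-2\mu_k,
\]
so $\mu_k\approx0$.

Now differentiate \eqref{Q} in $x_k$, holding $(y,y_4)$ fixed. We have $\partial_k\xi=-e_k$, $\partial_kh=-f_{ik}\xi_i$ and $\partial_k(\phi+\phi_i\xi_i)=\phi_{ik}\xi_i$. Therefore
\begin{align*}
\partial_kQ_x&=2\phi_{ik}\xi_ih-2(\phi+\phi_i\xi_i)f_{jk}\xi_j+\mu_kh^2-2\mu f_{ik}\xi_ih\\
&\qquad-(\phi_kf_{ij}+\phi f_{ijk})\xi_i\xi_j+2\phi f_{jk}\xi_j\\
&=-E_{ijk}\xi_i\xi_j+2G_{ik}\xi_ih+\mu_kh^2.
\end{align*}
Since $\xi$ and $h$ have coefficients of size $O(1)$, this is $\approx0$.
\end{proof}

\subsection{Lines through broad points}
\begin{prop}\label{quadrics}
There are $O(1)$ quadric hypersurfaces with the following property. If $x\notin X_0$ is broad and $v\in V(x)$, then one of them contains a line at distance $\lessapprox\delta$ from $\ell(x,v)$.
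\end{prop}
\begin{proof}
Homogenize $Q_x$ to a quadratic form on $\RR^5$, and let $M_x$ be its symmetric matrix in the coordinates $(1,y,y_4)$. The substitution $(1,y,y_4)\mapsto(1,\xi,h)$ is unipotent with bounded entries, so
\[
\det M_x=\det\begin{pmatrix}0&0&\phi\\0&-\phi H&\nabla\phi\\ \phi&\nabla\phi^{T}&\mu\end{pmatrix}=\phi^5\det H=\pm1.
\]
Since $\|M_x\|\lessapprox1$, it follows that $\|M_x^{-1}\|\lessapprox1$. In particular, $Q_x$ defines a non-singular quadric. By Lemma \ref{osculating} and Corollary \ref{constant}, there are $O(1)$ matrices $M$ of the form $M_{x'}$ such that, for each broad $x\notin X_0$, one of them satisfies $M_x\approx M$. These are our quadrics.

Fix $x$, $v$ and $M$. Let $W\subset\RR^5$ be the two-dimensional space spanned by $\{1\}\times\ell(x,v)$, and let $p_W$ be the orthogonal projection onto $W$. Along $\ell(x,v)$ we have $h=0$ and $\xi=tv$, so $Q_x=-\phi H(v,v)t^2$. Hence the matrix $R=p_WMp_W$ is $\approx0$. The quadratic form $M-R$ vanishes on $W$.

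Define $S=(I-M^{-1}R)^{1/2}$ by the binomial series, so that $S\approx I$. Since $M$ and $R$ are symmetric, $(M^{-1}R)^TM=M(M^{-1}R)$. Thus $S^TM=MS$, and
\[
S^TMS=MS^2=M-R.
\]
So the form $M$ vanishes on $SW$. The intersection of $SW$ with $\{1\}\times\RR^4$ is the required line.
\end{proof}

\section{Proof of Theorem \ref{main}}
We first prove the theorem with distances in place of prisms.

\begin{techThm}
Assume \eqref{standing}. Then $\Sigma=\Sigma_1\cup\Sigma_2\cup\Sigma_3\cup\Sigma_4$, where:
\begin{itemize}
\item each line of $\Sigma_1$ is within $s$ of one of $O(s^{-2})$ lines;
\item each line of $\Sigma_2$ is within $O(u)$ of a line in one of $O(s^{-3}u^{-1})$ planes;
\item each line of $\Sigma_3$ is within $O(\kappa)$ of a line in one of $O(1)$ hyperplanes;
\item each line of $\Sigma_4$ is at distance $\lessapprox\delta$ from a line in one of $O(1)$ quadrics.
\end{itemize}
\end{techThm}
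\begin{proof}
It suffices to treat each of the $O(1)$ sets $\Sigma(f)$. Let $U_c$ be the set of curved points, and put
\[
X=(B(0,3)\setminus U)\cup N_s(\partial U_c)\cup X_0.
\]
By \eqref{U} and Lemmas \ref{wongkew} and \ref{osculating}, $|X|\lesssim s$. If $x\notin X$ is curved, then $B(x,s)\subset U_c$.

Let $x\in U\setminus X$ and $v\in V(x)$. Call $(x,v)$ \emph{planar} if $\dist(v,\pi)\leq2w$ for some rich pair $(x,\pi)$. Let $\Phi$ be the tame set of those $(x,v)$ that are not planar and for which $x$ is neither flat nor broad. We claim that the fiber of $\Phi$ over each $x$ is covered by $O(1)$ balls of radius $s$.

If $x$ is non-degenerate, this holds for all of $V(x)$, because $x$ is not broad. Otherwise, since $C_0\delta\leq\kappa w^2$, Lemma \ref{twoPlanes}(i) gives two planes $\pi_1,\pi_2$ such that each $v\in V(x)$ is within $2w$ of one of the sets
\[
\Theta_i=\pi_i\cap S^2\cap N_{2w}(V(x)),\qquad i=1,2.
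\]
If $(x,\pi_i)$ is rich, then the pairs $(x,v)$ with $v$ this close to $\Theta_i$ are planar. If it is not rich, then $\Theta_i$ is a union of $O(1)$ arcs of length at most $s$. Since $w<s$, the claim follows.

Now let $\ell\in\Sigma(f)$. For each $x\in I_\ell\setminus X$, Proposition \ref{segments} says that $v_\ell\in V(x)$ and that $\ell$ is within $O(\delta)$ of $\ell(x,v_\ell)$. We assign $\ell$ by the first of the following rules that applies.
\begin{itemize}
\item If some $x\in I_\ell\setminus X$ is flat, put $\ell$ in $\Sigma_3$. Since $\ell(x,v_\ell)\subset\Pi(x,\RR^3)$, Proposition \ref{flat} applies.
\item If some $x\in I_\ell\setminus X$ is broad, put $\ell$ in $\Sigma_4$. Proposition \ref{quadrics} applies.
\item If $(x,v_\ell)$ is planar for some $x\in I_\ell\setminus X$, put $\ell$ in $\Sigma_2$. Then $\ell$ is within $O(w)$ of a line in a plane of $\mathcal P$, and Proposition \ref{planes} applies.
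\item Otherwise $(x,v_\ell)\in\Phi$ for all $x\in I_\ell\setminus X$. Put $\ell$ in $\Sigma_1$. Proposition \ref{narrow} applies.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $c\leq c_0$ be a small constant depending on $D$. Suppose first that $\delta>(c^3us\kappa)^{C_1}$. Take $\Sigma_4=\Sigma$, and take any quadric that contains a line through the origin. Every line of $\Sigma$ meets $B(0,2)$, so its distance from that line is $O(1)\lesssim(us\kappa)^{-C_1}\delta$.

Otherwise, apply the technical version with $cs,cu,c\kappa$ in place of $s,u,\kappa$. This gives the assertion about $\Sigma_4$. For $k=1,2,3$, let $r=s,u,\kappa$ respectively. If $c$ is small enough, each $\ell\in\Sigma_k$ satisfies
\[
\ell\cap B(0,10)\subset N_{r/100}(\Pi)
\]
for one of the $k$-dimensional subspaces $\Pi$ in the technical version.

For each such $\Pi$, take a sufficiently fine net, of size $O(1)$, among the $k$-dimensional cubes of side $2$ in $\Pi$ with centers in $B(0,3)$. Thicken each cube to a prism with sides $r$ in the $4-k$ normal directions. For each line $\ell$ as above, one of these cubes has its center within $1/10$ of $\ell$ and an edge at angle at most $1/10$ to $\ell$. Then $\ell$ passes through the two faces of the prism that are perpendicular to this edge, so the prism covers $\ell$.
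\end{proof}

\end{document}
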